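# Hidden symmetry of quantum de Rham complexes: a classification for all parabolic subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinel'shchikov and Vaksman showed that the differential calculus on quantum $m\times n$ matrices is a $U_q\mathfrak{sl}_{m+n}$-module algebra. This was later extended to the big cells of all cominuscule flag varieties. For every simple $\mathfrak g$ and every parabolic subalgebra, we determine all $U_q\mathfrak g$-covariant differential calculi of classical size on the quantum big cell. We also classify the calculi that are covariant only under the parabolic subalgebra preserving the cell. Along the way we prove a conjecture of Matassa on quantized nilradicals.

## 1. Introduction

### 1.1. Setting

Let $k=\mathbb C(q)$. Let $\mathfrak g$ be a complex simple Lie algebra with Dynkin diagram $I$, numbered as in Bourbaki, and highest root $\theta$. We regard $B_2$ as $C_2$. Let $U=U_q\mathfrak g$, with antipode $S$ and
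$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$

Fix a nonempty set $J\subset I$ and put $L=I\setminus J$. Let $\Psi$ be the set of positive roots whose support meets $J$, and let $\mathfrak n=\bigoplus_{\beta\in\Psi}\mathfrak g_\beta$. Let $U_L$ be generated by all $K_i^{\pm1}$ and by $E_i,F_i$ for $i\in L$. Adjoining all $E_j$ gives $U_P$, and adjoining all $F_j$ gives $U_{P^-}$.

The generalized Verma module $M=U\otimes_{U_{P^-}}k$ is a quotient coalgebra of $U$. Its graded dual $A$ is the coordinate algebra of the *quantum big cell*. It is a right $U$-module algebra, with $(fu)(m)=f(um)$. The antipode converts right module algebras into left ones with the opposite product. After this conversion, $\mathfrak g=\mathfrak{sl}_{m+n}$ and $J=\{m\}$ give the quantum matrix algebra with the action of [SV1].

A *calculus* is a differential graded algebra $\Omega$ with $\Omega^0=A$, generated by $A$ and $dA$. Isomorphisms of calculi are the identity on $A$. A calculus is *covariant* under $U$, or under $U_P$, if the action on $A$ extends to a module algebra structure commuting with $d$. Such an extension is unique. A covariant calculus has *classical size* if, for all $n$,
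$$\operatorname{ch}\Omega^n=\operatorname{ch}\operatorname{Sym}\mathfrak n\cdot\operatorname{ch}\Lambda^n\mathfrak n ,\tag{1}$$
where ch records the dimensions of the weight spaces.

Classically, $U_P$ corresponds to the subgroup preserving the big cell. The generators $F_j$, $j\in J$, are the hidden symmetries.

### 1.2. Known results

A node is *cominuscule* if its coefficient in $\theta$ is 1.

* Hidden symmetry was found for quantum matrices in [SV1]. It was extended in [SV2] to the case where $J$ is any single cominuscule node. Classical size in that case is proved by Sinel'shchikov, Stolin and Vaksman [SSV]. Heckenberger and Kolb [HK2] developed the theory for the corresponding compact quantum flag manifolds; see also Tanisaki [T].
* Ó Buachalla and Somberg [OS] constructed Dolbeault complexes of classical dimension on the compact full quantum flag manifolds of type $A$, using two particular reduced words. Type $B_2$ was treated by Carotenuto, Ó Buachalla and Pagani, as reported in [CHP].
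* Carotenuto, Hohlweg and Papi [CHP] determined when Lusztig's root vectors span a quantum tangent space. The reduced words that work come from chains of cominuscule nodes.
* Matassa [M] constructed first-order calculi from quantized nilradicals when $\mathfrak g$ has no factor $F_4$, $E_7$ or $E_8$. He conjectured that this restriction is unnecessary.

To my knowledge, the existence of a $U$-covariant calculus of classical size on the big cell had not been decided outside the cominuscule case.

### 1.3. New results

Call a node of a connected diagram *special* if it is cominuscule, or if it is node 1 of $C_n$, $n\ge2$.

**Theorem A.** *A $U_q\mathfrak g$-covariant calculus of classical size on $A$ exists if and only if one of the following holds:*

1. *$\mathfrak g$ is of type $A$, and $J$ is arbitrary;*
2. *$J$ consists of one special node;*
3. *$J$ consists of two cominuscule nodes.*

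*Up to isomorphism, there is then exactly one such calculus if $|J|=1$, and there are exactly two if $|J|\ge2$. In all other cases no $U_q\mathfrak g$-covariant calculus satisfies (1) for both $n=1$ and $n=2$.*

The non-cominuscule spaces with hidden symmetry are therefore the remaining flag varieties of type $A$, together with
$$C_n/P_1,\qquad D_n/P_{1,n-1},\qquad D_n/P_{1,n},\qquad D_n/P_{n-1,n},\qquad E_6/P_{1,6}.$$

Theorem A is deduced from a classification under the smaller symmetry $U_P$. Define an *elimination* of a set of nodes $J$ in a diagram $I$ recursively:

* The empty set has exactly one elimination.
* If $I$ is disconnected, an elimination is a choice of one in each component.
* If $I$ is connected and $J\neq\emptyset$, an elimination is a special node $s\in J$ together with an elimination of $J\setminus s$ in $I\setminus s$.

**Theorem B.** *Isomorphism classes of $U_P$-covariant calculi of classical size on $A$ are in bijection with eliminations of $J$ in $I$. If there is no elimination, no $U_P$-covariant calculus satisfies (1) for both $n=1$ and $n=2$.*

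In particular, there are no such calculi for any parabolic of $G_2$, $F_4$ or $E_8$. In every other type they exist for $J=I$. In type $A$ their number is the $|J|$-th Catalan number.

Chains of cominuscule nodes already appear in [CHP]. Theorem B differs in that it concerns arbitrary calculi, all parabolics and all degrees of forms. Its answer also includes non-cominuscule steps.

Write $u\triangleright x=u_1xS(u_2)$, and let $U^+$ be the algebra generated by the $E_i$. A *tangent space of type $J$* is a subspace $T\subset U^+$ such that, with $\hat T=k\oplus T$,
$$U_L\triangleright T\subset T,\qquad \Delta(\hat T)\subset U\otimes\hat T,\qquad \operatorname{ch}T=\operatorname{ch}\mathfrak n .$$
The *$s$-degree* of a weight is its coefficient of $\alpha_s$.

**Theorem C.** *For every semisimple $\mathfrak g$ and every node $s$ there is exactly one tangent space $T^s$ of type $\{s\}$. Its part of $s$-degree $n$ lies in the $n$-th power of its part of $s$-degree 1.*

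Applied to each step of a chain of subdiagrams, this proves the conjecture in the introduction of [M].

## 2. Preliminaries

Sections 2 and 3 apply to any semisimple $\mathfrak g$. Let $U^-$ be generated by the $F_i$, and let $U^{\le0}$ be generated by $U^-$ and the $K_i^{\pm1}$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

**Skew derivations.** Define $\ell_i,r_i:U^+\to U^+$ by $\ell_i(E_j)=r_i(E_j)=\delta_{ij}$ and, for $x,x'$ of weights $\mu,\mu'$,
$$\ell_i(xx')=\ell_i(x)x'+q^{(\alpha_i,\mu)}x\ell_i(x'),\qquad r_i(xx')=q^{(\alpha_i,\mu')}r_i(x)x'+xr_i(x').$$
Then
$$F_ix-xF_i=\frac{K_i^{-1}\ell_i(x)-r_i(x)K_i}{q_i-q_i^{-1}}.\tag{2}$$

We use the following standard facts [J, Chapters 6 and 8].

* $U^+$ is a domain, $\bigcap_i\ker r_i=k$, and $r_i\ell_j=\ell_jr_i$.
* The $\ell_i$ satisfy the quantum Serre relations. Hence
$$K_i\rightharpoonup x=K_ixK_i^{-1},\qquad F_i\rightharpoonup x=(q_i-q_i^{-1})^{-1}K_i^{-1}\ell_i(x)K_i$$
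make $U^+$ a $U^{\le0}$-module algebra.
* The pairing $\varepsilon(y\rightharpoonup x)$ between $U^-_{-\nu}$ and $U^+_\nu$ is nondegenerate.
* For homogeneous $x$, consider the part of $\Delta x$ whose left factor has weight $\nu$. Its right factors span $U^-_{-\nu}\rightharpoonup x$. So a graded subspace of $U^+$ is a left coideal of $U$ exactly when it is $\rightharpoonup$-stable.

For $y\in U^-_{-\nu}$ we have
$$y\rightharpoonup r_i(x)=q^{(\nu,\alpha_i)}r_i(y\rightharpoonup x).\tag{3}$$
By (2), $F_i\triangleright x$ lies in $U^+$ if and only if $r_i(x)=0$, and then $F_i\triangleright x=F_i\rightharpoonup x$.

**The quantized nilradical.** Let $\pi:U_P\to U_L$ be the Hopf projection killing the $E_j$, $j\in J$. Its algebra of right coinvariants is
$$B=\{x\in U^+: r_i(x)=0\text{ for all }i\in L\}.$$
Every tangent space of type $J$ lies in $B$.

By Radford's theorem ([R]; [AS, §1]), $B$ is a left coideal subalgebra and multiplication $B\otimes U_L\to U_P$ is bijective. Thus $\operatorname{ch}B=\operatorname{ch}\operatorname{Sym}\mathfrak n$. Moreover, $B$ is a Hopf algebra in Yetter–Drinfeld modules over $U_L$, with action $\triangleright$ and coaction $b_{-1}\otimes b_0=(\pi\otimes1)\Delta b$.

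Write $\bar u$ for the class of $u\in U$ in $M$. The map $b\mapsto\bar b$ identifies $B$, with its braided coproduct $\underline\Delta$, with the coalgebra $M$. Under this identification $B$ acts by left multiplication and $U_L$ acts by $\triangleright$.

Let $c$ be the braiding. The braided antipode $\underline S$ is a bijective morphism, and
$$\underline S(b)=b_{-1}S(b_0),\qquad S(b)=S(b_{-1})\underline S(b_0),\tag{4}$$
$$\underline S\circ\mathrm{mult}=\mathrm{mult}\circ(\underline S\otimes\underline S)c,\qquad \underline\Delta\,\underline S=(\underline S\otimes\underline S)c\,\underline\Delta.\tag{5}$$

A $U_L$-submodule $X\subset B$ is stable under the $\ell_i$, $i\in L$, so it is a Yetter–Drinfeld submodule. It is therefore a left coideal of $U$ exactly when it is a left coideal of $M$. By (5), this holds exactly when $\underline S X$ is a right coideal of $M$.

**Specialization.** Put $\hbar=q-1$ and $R=\mathbb C[q]_{(\hbar)}$. *Reduction* means reduction modulo $\hbar$. The $R$-algebras $U_R^\pm$, generated by the $E_i$ and by the $F_i$ respectively, have free weight spaces. They reduce to the classical enveloping algebras.

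## 3. Calculi and tangent spaces

This section adapts the tangent space method of Woronowicz [W] and Heckenberger–Kolb [HK1] to the big cell. See [Be] for a related coalgebraic treatment.

For a subspace $T\subset B\cap\ker\varepsilon$, put
$$\mathcal R(T)=\{w\in T\otimes T:\mathrm{mult}(w)\in T\},\qquad \Lambda_n(T)=\bigcap_{a+b=n-2}T^{\otimes a}\otimes\mathcal R(T)\otimes T^{\otimes b},$$
with $\Lambda_0(T)=k$ and $\Lambda_1(T)=T$.

Every first-order calculus $\Omega^1$ has a maximal prolongation [KS, Chapter 12]. It is the quotient of the tensor algebra of $\Omega^1$ over $A$ by the ideal generated by the sub-bimodule
$$\mathcal J=\Big\{\sum df\otimes dg:\ \sum f\,dg=0\Big\}.$$
It inherits covariance from $\Omega^1$, and every calculus extending $\Omega^1$ is a quotient of it.

**Proposition 3.1.** *Tangent spaces $T$ of type $J$ are in bijection with isomorphism classes of $U_P$-covariant first-order calculi satisfying (1) for $n=1$. The maximal prolongation $\Omega(T)$ satisfies*
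$$\operatorname{ch}\Omega^n(T)=\operatorname{ch}A\cdot\operatorname{ch}\Lambda_n(T).$$
*The first-order calculus, and hence $\Omega(T)$, is $U$-covariant if and only if*
$$\overline{r_j(T)}\subset\hat T\ \text{ in }M\qquad\text{for all }j\in J.\tag{H}$$

*Proof.* **Step 1: trivialization.** Let $\Gamma$ be a $U_P$-covariant left $A$-module with finite-dimensional weight spaces, whose weights are sums of positive roots. Let $\Gamma^B$ be its space of $B$-invariants. We claim that multiplication $A\otimes\Gamma^B\to\Gamma$ is bijective.

The map is $B$-linear, with $B$ acting on the factor $A$, because $B$ is a left coideal. Elements of $B\cap\ker\varepsilon$ lower weights. So a nonzero kernel would contain a nonzero invariant, that is, an element of $1\otimes\Gamma^B$. Thus the map is injective.

The source is the graded dual of a free $B$-module, so it is injective as a graded module. Its image therefore has a graded complement. This complement has no invariants, so it is zero.

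**Step 2: the tangent space of a calculus.** A first-order calculus is determined by the sub-bimodule
$$\mathcal N=\Big\{\sum f\otimes g:\ \sum fg=0,\ \sum f\,dg=0\Big\}\subset A\otimes A .$$
Passing to $D=\mathcal N^\perp$ identifies $U_P$-covariant first-order calculi with $U_P$-stable sub-bicomodules of $M\otimes M$ containing $1\otimes1$. The calculus is $U$-covariant exactly when $D$ is $U$-stable.

Choose a weight basis $\omega^a$ of $W=(\Omega^1)^B$. By Step 1 we can write $df=\sum_a(\nabla_af)\omega^a$. Each $\nabla_a$ is $B$-linear and kills 1. Hence
$$(\nabla_af)(b)=f(bX_a)\qquad(b\in B)$$
for a unique $X_a\in B\cap\ker\varepsilon$, of the same weight as $\omega^a$.

Put $A^+=\{f:f(1)=0\}$. The $X_a$ are linearly independent, since $dA$ spans $\Omega^1/A^+\Omega^1$. Let $T^\circ$ be their span, and put $\hat T^\circ=k\oplus T^\circ$.

The annihilator of $\hat T^\circ$ is $\{f\in A^+:df\in A^+\Omega^1\}$, which is a $U_L$-stable right ideal. Thus $\hat T^\circ$ is a $U_L$-stable right coideal of $M$. Condition (1) for $n=1$ says that $\operatorname{ch}T^\circ=\operatorname{ch}\mathfrak n$, and then $T=\underline S^{-1}T^\circ$ is a tangent space. The formula for $\nabla_a$ gives
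$$D=B(1\otimes\hat T^\circ)=U_P(1\otimes\hat T^\circ),$$
so $T$ determines the calculus.

**Step 3: the calculus of a tangent space.** Given $T$, put $T^\circ=\underline ST$. For $t\in\hat T$ we have, in $M\otimes M$,
$$\bar t\otimes1=t_1\cdot\big(1\otimes\overline{S(t_2)}\big),\qquad 1\otimes\overline{S(t)}=S(t_1)\cdot(\bar t_2\otimes1).$$
Since $t_2\in\hat T$, these identities and (4) give
$$D:=U_P(1\otimes\hat T^\circ)=U_P(\hat T\otimes1).\tag{6}$$
The first expression shows that $D$ is a left subcomodule. The second shows that it is a right subcomodule. So $D$ defines a covariant calculus.

By the tensor identity, both $u\otimes m\mapsto u(1\otimes m)$ and $u\otimes m\mapsto u(m\otimes1)$ are bijections $U_P\otimes_{U_L}M\to M\otimes M$. Hence
$$\hat T^\circ=\{m:1\otimes m\in D\},\qquad \hat T=\{m:m\otimes1\in D\}.\tag{7}$$
The first equality shows that Steps 2 and 3 are mutually inverse.

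**Step 4: hidden symmetry.** We have $U=U_PU_{P^-}$, and $y(m\otimes1)=ym\otimes1$ for $y\in U_{P^-}$. By (6) and (7), $D$ is $U$-stable exactly when $F_j\hat T\subset\hat T$ in $M$ for all $j\in J$. Since $\ell_j\hat T\subset\hat T$, formula (2) turns this into (H).

**Step 5: higher degrees.** By Step 1, $(\Omega^1)^{\otimes_An}=A\otimes W^{\otimes n}$ and $\mathcal J=A\otimes\mathcal J^B$. So $\mathcal J^B$ is obtained from $\mathcal J$ by evaluating coefficients at $1\in M$.

If $\sum f\,dg=0$, then $\sum f\nabla_bg=0$ for every $b$. The Leibniz rule gives
$$\sum df\otimes dg=-\sum f\,(\nabla_a\nabla_bg)\,\omega^a\otimes\omega^b .$$
Its value at 1 is $-\sum_{a,b}g'(X_aX_b)\,\omega^a\otimes\omega^b$, where $g'=\sum f(1)g$. The elements $g'$ that arise are exactly those with $dg'\in A^+dA$, that is, with $g'(T^\circ)=0$.

Hence $\mathcal J^B=\mathcal R(T^\circ)^\perp$, and $\operatorname{ch}\Omega^n(T)=\operatorname{ch}A\cdot\operatorname{ch}\Lambda_n(T^\circ)$.

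Finally, (5) gives $\mathcal R(T^\circ)=(\underline S\otimes\underline S)c\,\mathcal R(T)$. By naturality of $c$, the half-twist braid maps $T^{\otimes a}\otimes\mathcal R(T)\otimes T^{\otimes b}$ onto $T^{\otimes b}\otimes c\mathcal R(T)\otimes T^{\otimes a}$. Composing it with $\underline S^{\otimes n}$ gives $\Lambda_n(T)\cong\Lambda_n(T^\circ)$. ∎

Call a tangent space *flat* if, coefficientwise,
$$\operatorname{ch}(\hat T\cdot\hat T)\le\operatorname{ch}\operatorname{Sym}^2(\mathbb C\oplus\mathfrak n).\tag{8}$$
Since $(T\otimes T)/\mathcal R(T)\cong\hat T^2/\hat T$, this is equivalent to $\operatorname{ch}\mathcal R(T)\ge\operatorname{ch}\Lambda^2\mathfrak n$. Proposition 3.1 therefore gives the following.

**Corollary 3.2.** *If a $U_P$-covariant calculus satisfies (1) for $n=1,2$, its tangent space is flat.*

By weights, a tangent space for a disconnected diagram is a direct sum of tangent spaces for the components. The summands commute, so the sum is flat exactly when each summand is. We may therefore work with connected diagrams.

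## 4. Matrix coefficients of the adjoint module

Let $V$ be the simple $U$-module with highest weight $\theta$ and highest vector $v$. Put $m_i=\langle\theta,\alpha_i^\vee\rangle$. By [J, Chapter 5],
$$V\cong U^-\Big/\sum_iU^-F_i^{m_i+1},\tag{9}$$
and the lattice $V_R=U_R^-v$ reduces to the adjoint module $\mathfrak g$.

For each root $\beta$ choose a generator $v_\beta$ of $(V_R)_\beta$. The vectors $F_iv_{\alpha_i}$ reduce to nonzero multiples of the simple coroots, so they form a basis of $(V_R)_0$. Let $(h_i)$ be the dual basis. We extend elements of $V_0^*$ by zero on the other weight spaces.

For $h\in V_0^*$ there is a unique $U^{\le0}$-linear map $\varphi_h:V\to(U^+,\rightharpoonup)$ with $\varepsilon\varphi_h=h$. It is defined, using nondegeneracy, by
$$\varepsilon(y\rightharpoonup\varphi_h(w))=h(yw)\qquad(y\in U^-,\ w\in V).$$

**Lemma 4.1.**

(a) *The conditions $r_i\varphi_h=0$, $\varphi_h(v_{\alpha_i})=0$ and $h(F_iv_{\alpha_i})=0$ are equivalent.*

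(b) *Let $T$ be a tangent space of type $J\neq\emptyset$. There is $h\ne0$, unique up to a scalar, such that $\varphi_h(v)$ spans $T_\theta$. It satisfies $\varphi_h(V)\subset\hat T$.*

*Proof.* (a) The element $\varphi_h(v_{\alpha_i})$ is a nonzero multiple of $h(F_iv_{\alpha_i})E_i$. By (3) and nondegeneracy, $r_i\varphi_h=0$ exactly when $\varepsilon r_i\varphi_h=0$. The latter is a condition on $V_{\alpha_i}$ alone.

(b) Let $t$ span $T_\theta$. The weight $\theta-(m_i+1)\alpha_i=s_i(\theta+\alpha_i)$ is neither a root nor zero. Since $\hat T$ is $\rightharpoonup$-stable, $F_i^{m_i+1}\rightharpoonup t=0$. By (9), $v\mapsto t$ extends uniquely to a $U^{\le0}$-linear map $\varphi:V\to\hat T$. Take $h=\varepsilon\varphi$. ∎

We call this $h$ *the functional of $T$*.

**Proof of Theorem C.** We may assume that $\mathfrak g$ is simple. Take $J=\{s\}$ and put
$$T^s=\operatorname{span}\{\varphi_{h_s}(v_\beta):\beta>0\}.$$
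Then $\hat T^s=\varphi_{h_s}(V)$ is $\rightharpoonup$-stable, so it is a left coideal. By Lemma 4.1(a) it lies in $B$. In particular $\varphi_{h_s}(v_\beta)=0$ for positive roots $\beta\notin\Psi$.

For $\beta\in\Psi$, choose a homogeneous $y\in U_R^-$ reducing to a root vector of weight $-\beta$. Then $yv_\beta$ reduces to a nonzero multiple of $\beta^\vee$, which involves $\alpha_s^\vee$. So $h_s(yv_\beta)\neq0$. This proves $\operatorname{ch}T^s=\operatorname{ch}\mathfrak n$.

Let $i\ne s$. The space $T^s$ is stable under $F_i\triangleright$. It lies in a finite-dimensional module for the $i$-th copy of $U_q\mathfrak{sl}_2$, because $B$ is finite-dimensional in each $s$-degree.

Let $X_p$ be the part of $T^s$ of $\mathfrak{sl}_2$-weight $p$. For $p\geq0$ the map $F_i^p:X_p\to X_{-p}$ is injective. It is bijective because $\operatorname{ch}\mathfrak n$ is $s_i$-invariant. Hence
$$X_p=\ker\big(F_i^{p+1}|_{X_p}\big)\oplus F_iX_{p+2}.$$
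The first summand consists of highest weight vectors. So $T^s$ is spanned by strings through highest weight vectors, and it is stable under $E_i\triangleright$. Thus $T^s$ is a tangent space.

Any tangent space of type $\{s\}$ lies in $B$, so by Lemma 4.1 its functional is a multiple of $h_s$. It therefore contains $T^s$, and equals it by characters.

Let $N$ be the part of $T^s$ of $s$-degree 1. It contains the elements $E_{i_1}\triangleright\cdots\triangleright E_{i_p}\triangleright E_s$ with all $i_a\ne s$. Their reductions span the degree-one part $\mathfrak n_1$ of $\mathfrak n$, which generates $\mathfrak n$. So the subalgebra generated by $N$ has character at least $\operatorname{ch}U(\mathfrak n)=\operatorname{ch}B$. It therefore equals $B$, which proves the last assertion. ∎

## 5. Existence: towers

To each elimination we attach a subspace of $U^+$, its *tower*. The empty elimination gives $0$. For a disconnected diagram, take the direct sum over the components. For a connected diagram with first eliminated node $s$, put
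$$T=T^s\oplus T',$$
where $T'$ is the tower of the remaining elimination in $I\setminus s$.

A tower is thus a direct sum of *floors*, one for each node of $J$. Each floor is the space of Theorem C for a subdiagram. By induction, a tower is a tangent space of type $J$.

The first node $s$ is the unique node with $r_s(T_\theta)\ne0$. Hence distinct eliminations give distinct towers.

**Lemma 5.1.** *If $s$ is special, then $T^s$ is flat, and $T^s\cap U_R^+$ reduces to the nilradical $\mathfrak n$ for $J=\{s\}$.*

*Proof.* Grade $B$ by $s$-degree, and keep $N$ and $\mathfrak n_1$ as above. The lattice $N\cap U_R^+$ reduces to $\mathfrak n_1$.

If $s$ is cominuscule, then $T^s=N$. The square of $\hat T^s$ lies in $B_{\le2}$, whose character is the right side of (8).

Now let $s$ be node 1 of $C_n$. Then $\mathfrak n=\mathfrak n_1\oplus\mathfrak g_\theta$, where $\mathfrak n_1$ is the vector representation of $\mathfrak{sp}_{2n-2}$. Accordingly $T^s=N\oplus kz$, where $kz$ is a one-dimensional $U_L$-module.

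We have $\operatorname{ch}B_3=\operatorname{ch}\operatorname{Sym}^3\mathfrak n_1+e^\theta\operatorname{ch}\mathfrak n_1$. So $B_3$ is a sum of two nonisomorphic simple modules, and both $Nz$ and $zN$ are the second one. Thus
$$(\hat T^s)^2\subset B_{\le2}\oplus Nz\oplus kz^2,$$
which gives (8).

Scale $z$ so that it lies in $U_R^+\setminus\hbar U_R^+$. The reduction of $B_2\cap U_R^+$ contains $\mathfrak n_1\mathfrak n_1\cong\operatorname{Sym}^2\mathfrak n_1\oplus\mathfrak g_\theta$, and equals it by dimension. The reduction of $z$ is an $\mathfrak{sp}_{2n-2}$-highest vector of weight $\theta$ in this space. Since $\operatorname{Sym}^2\mathfrak n_1$ is simple with a different highest weight, that vector lies in $\mathfrak g_\theta$. ∎

**Proposition 5.2.** *Every tower $T$ is flat, and $\operatorname{ch}\Lambda_n(T)=\operatorname{ch}\Lambda^n\mathfrak n$ for all $n$.*

*Proof.* Write $T=T^s\oplus T'$. For $x\in\hat T'$ and $t\in\hat T^s$,
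$$xt=(x_1\triangleright t)\,x_2\in\hat T^s\hat T'.$$
Indeed, $x_2\in\hat T'$, and $x_1$ lies in the Levi subalgebra for $I\setminus s$, which preserves $\hat T^s$. Hence
$$\hat T^2=(\hat T^s)^2+T^sT'+(\hat T')^2 .$$
Flatness follows from Lemma 5.1 by induction.

For higher degrees we use the standard deformation argument for Koszul algebras (cf. [PP, Chapter 6]). By Lemma 5.1, $T_R=T\cap U_R^+$ reduces to $\mathfrak n$. The saturated lattice $\mathcal R_R=\mathcal R(T)\cap T_R^{\otimes2}$ reduces into
$$\{w\in\mathfrak n\otimes\mathfrak n:\mathrm{mult}(w)\in\mathfrak n\}=\Lambda^2\mathfrak n .$$
By flatness it reduces onto this space. So the quadratic $R$-algebra $G$ with generators $T_R$ and relations $\mathcal R_R$ reduces to $\operatorname{Sym}\mathfrak n$.

Filter the algebra generated by $T$ by the powers of $\hat T$. The associated graded algebra is a quotient of $k\otimes_RG$. Its character is at least $\operatorname{ch}\operatorname{Sym}\mathfrak n$, because ordered monomials in a basis of $T_R$ are independent modulo $\hbar$. Thus each weight space of $G$ has rank equal to the dimension of its reduction, and is free.

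Fix a weight $\mu$ and a total degree $n$. The corresponding part of the normalized bar complex of $G$ is a finite complex of finitely generated free $R$-modules. Since $\operatorname{Sym}\mathfrak n$ is Koszul, the homology of its reduction is $(\Lambda^n\mathfrak n)_\mu$, concentrated in homological degree $n$.

By semicontinuity, the homology over $k$ is also concentrated in degree $n$. By the Euler characteristic it has the same dimension. This top homology is $\Lambda_n(T)_\mu$. ∎

## 6. Every flat tangent space is a tower

**Proposition 6.1.** *Let $\mathfrak g$ be simple and let $T$ be a flat tangent space of type $J\ne\emptyset$. Then the functional $h$ of $T$ is a multiple of $h_s$ for a special node $s$.*

*Proof.* This is clear in rank one, so assume the rank is at least two. Then $m_i\le1$, except that $m_1=2$ in type $C_n$. For each $i$ with $m_i>0$ put
$$w_i=v\otimes F_iv-q_i^{m_i}F_iv\otimes v .$$
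This vector spans the highest weight vectors of weight $2\theta-\alpha_i$ in $V\otimes V$.

**Step 1.** *Either $\mathfrak g$ is of type $C_n$ and $h\in kh_1$, or*
$$(h\otimes h)(U^-w_i)=0\qquad\text{for all }i\text{ with }m_i>0.\tag{10}$$

Define $\psi:V\otimes V\to\hat T^2$ by $\psi(w\otimes w')=\varphi_h(w)\varphi_h(w')$. This map is $U^{\le0}$-linear, and $\varepsilon\psi=h\otimes h$. So (10) holds if $\psi(w_i)=0$ for all $i$.

The weight space $(V\otimes V)_{2\theta-\alpha_i}$ has basis $w_i$, $F_i(v\otimes v)$. By (8), the corresponding weight space of $\hat T^2$ has dimension at most one. Thus $\psi$ kills a nonzero vector $aw_i+bF_i(v\otimes v)$. If $b=0$, then $\psi(w_i)=0$.

Suppose $b\ne0$, and apply $F_i^{2m_i-1}$. This kills $w_i$, and sends $F_i(v\otimes v)$ to a nonzero multiple of $F_i^{m_i}v\otimes F_i^{m_i}v$. Hence $\varphi_h(F_i^{m_i}v)^2=0$. Since $U^+$ is a domain, $\varphi_h(F_i^{m_i}v)=0$.

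If $m_i=1$, this again gives $\psi(w_i)=0$. Otherwise $\mathfrak g$ is of type $C_n$, $i=1$, and $\varphi_h(v_{\theta-2\alpha_1})=0$. Now $\theta-2\alpha_1$ is the highest root of the subdiagram $\{2,\dots,n\}$. By reduction, $v_{\alpha_j}\in U^-v_{\theta-2\alpha_1}$ for all $j\ge2$. Lemma 4.1(a) then gives $h\in kh_1$.

Node 1 of $C_n$ is special, so from now on we assume (10).

**Step 2: the equations (10) to first order.** Fix an invariant form on $\mathfrak g$ and root vectors with $(e_\gamma,e_{-\gamma})=1$. A functional $g\in\bigoplus_iRh_i$ reduces to $\bar g=(H_g,\cdot)$ for an element $H_g$ of the Cartan subalgebra $\mathfrak h$. Note that $\alpha_i(H_{h_j})\ne0$ exactly when $i=j$.

We use two standard results.

* The kernel of the bracket $\Lambda^2\mathfrak g\to\mathfrak g$ is generated by the highest weight vectors $e_\theta\wedge e_{\theta-\alpha_i}$ with $m_i>0$. This is the degree-two case of Kostant's theorem [K].
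* One of the two standard braidings $\check R$ of $V\otimes V$ preserves $V_R\otimes V_R$ and satisfies
$$\check R\equiv\mathrm{flip}\circ(1+\hbar\rho)\pmod{\hbar^2},\qquad \rho=\rho_0+\kappa\sum_{\gamma>0}e_{-\gamma}\otimes e_\gamma,$$
with $\rho_0\in\mathfrak h\otimes\mathfrak h$ and $\kappa\in\mathbb C^\times$. This follows from the product formula for the $R$-matrix [J, Chapters 7–8].

The vector $w_i$ reduces to a nonzero multiple of $e_\theta\wedge e_{\theta-\alpha_i}$. So $\check R$ acts on $U^-w_i$ by a scalar congruent to $-1$ modulo $\hbar$. The functional $g\otimes g$ is flip-invariant. Hence, for $w\in U_R^-w_i$ with reduction $\bar w$,
$$(g\otimes g)(w)\equiv-\tfrac{\hbar}{2}\,(\bar g\otimes\bar g)(\rho\bar w)\pmod{\hbar^2}.\tag{11}$$
By linearity, (11) holds for all $w\in\sum_iU_R^-w_i$.

Let $\alpha$, $\beta$ and $\alpha+\beta$ be positive roots. With $x\wedge y=x\otimes y-y\otimes x$, the element
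$$e_\alpha\wedge e_{-\alpha}+e_\beta\wedge e_{-\beta}-e_{\alpha+\beta}\wedge e_{-\alpha-\beta}$$
lies in the kernel of the bracket. It is therefore the reduction of some $w_{\alpha\beta}\in\sum_iU_R^-w_i$. For $\gamma>0$,
$$(\bar g\otimes\bar g)\big(\rho(e_\gamma\wedge e_{-\gamma})\big)=-\kappa\,\gamma(H_g)^2 .$$
By (11), the quadratic form $p_{\alpha\beta}(g)=-(\kappa\hbar)^{-1}(g\otimes g)(w_{\alpha\beta})$ has coefficients in $R$, and
$$p_{\alpha\beta}(g)\equiv\alpha(H_g)\,\beta(H_g)\pmod\hbar.\tag{12}$$
By (10), $p_{\alpha\beta}(h)=0$ for all such pairs $\alpha,\beta$.

**Step 3: the reduction of $h$.** Scale $h$ so that it lies in $\bigoplus_iRh_i$ and $H=H_h\ne0$. By (12), $\alpha(H)\beta(H)=0$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are positive roots.

Suppose two simple roots $\alpha_i,\alpha_j$ are nonzero on $H$, and choose them at minimal distance. Let $\beta=\alpha_j$, and let $\alpha$ be the sum of the other simple roots on the path from $i$ to $j$. Then $\alpha(H)\beta(H)=\alpha_i(H)\alpha_j(H)\ne0$, a contradiction. So exactly one simple root $\alpha_s$ is nonzero on $H$.

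There is a chain of roots from $\alpha_s$ to $\theta$ whose steps add simple roots. If some step added $\alpha_s$ to a root $\alpha$, we would have $\alpha(H)\alpha_s(H)\neq0$. So no step does, and $s$ is cominuscule.

**Step 4: $h$ itself is a multiple of $h_s$.** The space $T^s$ is flat by Lemma 5.1, and its functional is $h_s$. Since $s$ is cominuscule, Step 1 shows that $h_s$ satisfies (10). Thus $p_{\alpha\beta}(h_s)=0$ for all pairs.

Suppose $h\notin kh_s$. After rescaling, $h=h_s+\hbar^eg$, where $e\ge1$, $g\in\bigoplus_{j\ne s}Rh_j$, and $\alpha_j(H_g)\ne0$ for some $j\ne s$. Let $\beta=\alpha_j$, and let $\alpha$ be the sum of the other simple roots on the path from $s$ to $j$. Polarizing (12) gives
$$0=\hbar^{-e}p_{\alpha\beta}(h)\equiv\alpha(H_{h_s})\beta(H_g)+\alpha(H_g)\beta(H_{h_s})=\alpha_s(H_{h_s})\,\alpha_j(H_g)\pmod\hbar.$$
The right side is nonzero, a contradiction. ∎

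**Proof of Theorem B.** Let $T$ be flat. By Proposition 6.1 and Lemma 4.1(b), $T$ contains $T^s$ for a special node $s$. Then $\alpha_s\in\Psi$, so $s\in J$.

By characters, $T=T^s\oplus T'$, where $T'$ is the part of $T$ of $s$-degree zero. This is a tangent space of type $J\setminus s$ for the diagram $I\setminus s$. It is flat, because $(\hat T')^2$ is the part of $\hat T^2$ of $s$-degree zero. By induction, $T$ is a tower.

Conversely, if $T$ is a tower, then $\Omega(T)$ has classical size by Propositions 3.1 and 5.2.

By Corollary 3.2, any $U_P$-covariant calculus satisfying (1) for $n=1,2$ is thus a quotient of $\Omega(T)$ for a unique tower $T$. If it has classical size, it equals $\Omega(T)$. ∎

*Remark.* For $\mathfrak{sl}_4$ and $J=I$ there are five towers. The low-rank computations reported in [OS] suggested that only two choices give classical dimension. Proposition 5.2 shows that all five towers do.

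## 7. Proof of Theorem A

By Proposition 3.1 and the proof of Theorem B, it remains to determine which towers satisfy (H).

Write $T=T^s\oplus T'$ and $J'=J\setminus s$. We have $r_jT^s=0$ for $j\ne s$, and $r_sT'=0$. The part of $M$ of $s$-degree zero is the corresponding module for $(I\setminus s,J')$. Hence
$$T\text{ satisfies (H)}\iff T'\text{ satisfies (H) and }\overline{r_s(T^s)}\subset\hat T.\tag{13}$$

### 7.1. A necessary condition

**Lemma 7.1.** *Suppose $T$ satisfies (H). Let $\beta,\gamma\in\Psi$ be such that $\alpha_s+\beta$ and $\alpha_s+\beta+\gamma$ are roots. Then $\beta+\gamma$ is a root, and $\beta$ and $\beta+\gamma$ are weights of the same floor.*

*Proof.* Call $y\in U^-_{-\nu}$ *admissible* if
$$y\rightharpoonup(xE_i)=q^{-(\nu,\alpha_i)}(y\rightharpoonup x)E_i\qquad(x\in U^+,\ i\in L).$$
Products of admissible elements are admissible. We have
$$F_l\rightharpoonup(xE_i)=q^{-(\alpha_l,\alpha_i)}(F_l\rightharpoonup x)E_i+\delta_{il}(q_i-q_i^{-1})^{-1}x .$$
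This shows that $F_j$ is admissible for $j\in J$. It also shows that if $y\in U^-_{-\nu}$ is admissible, then so is $F_ly-q^{-(\nu,\alpha_l)}yF_l$ for every $l\in I$.

Iterating, we obtain for every $\delta\in\Psi$ an admissible $y_\delta\in U_R^-$ reducing to a nonzero root vector of weight $-\delta$.

Put $y=y_\beta y_\gamma$. The kernel of $U^+\to M$ is $\sum_{i\in L}U^+E_i$. So the functional $x\mapsto\varepsilon(y\rightharpoonup x)$ factors through $M$.

By reduction, $yv_{\alpha_s+\beta+\gamma}$ is a nonzero multiple of $v_{\alpha_s}$. Therefore $t=\varphi_{h_s}(v_{\alpha_s+\beta+\gamma})\in T^s$ satisfies $y\rightharpoonup t\in k^\times E_s$. By (3), $\varepsilon(y\rightharpoonup r_st)\ne0$.

By (H), $\overline{r_st}$ is the class of an element $t'\in T_{\beta+\gamma}$, and then $y_\beta y_\gamma\rightharpoonup t'\ne0$. In particular $\beta+\gamma$ is a root. The sum of $k$ and any floor is $\rightharpoonup$-stable. So the nonzero vector $y_\gamma\rightharpoonup t'$, of weight $\beta$, lies in the same floor as $t'$. ∎

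### 7.2. Necessity

Suppose that $T$ satisfies (H) and $J'\ne\emptyset$.

**Types other than $A$.** The table lists all special nodes up to diagram symmetry. In type $E$, roots are written by their coefficients in Bourbaki order.

| Type | $s$ | $\beta$ | $\gamma$ | Possible $J'$ |
|---|---|---|---|---|
| $B_n$, $n\ge3$ | $1$ | $\epsilon_2$ | $\epsilon_2$ | none |
| $C_n$, $n\ge2$ | $n$ | $\epsilon_1-\epsilon_n$ | $\epsilon_1-\epsilon_n$ | none |
| $C_n$, $n\ge2$ | $1$ | $2\epsilon_2$ | $\epsilon_1-\epsilon_2$ | none |
| $D_n$, $n\ge4$ | $1$ | $\epsilon_2-\epsilon_n$ | $\epsilon_2+\epsilon_n$ | $\{n\}$, $\{n-1\}$ |
| $D_n$, $n\ge4$ | $n$ | $\epsilon_1-\epsilon_{n-1}$ | $\epsilon_2-\epsilon_n$ | $\{n-1\}$, $\{1\}$ |
| $E_6$ | $1$ | $011111$ | $011210$ | $\{6\}$ |
| $E_7$ | $7$ | $1111110$ | $1123210$ | none |

In every row, $\alpha_s+\beta$ is a root and $\alpha_s+\beta+\gamma=\theta$. In the third row, $\beta+\gamma$ is a weight of $T^s$ and $\beta$ is not. In the other rows, $\beta+\gamma$ is not a root.

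By Lemma 7.1, $\beta$ and $\gamma$ cannot both lie in $\Psi$. Inspecting their supports leaves only the sets in the last column. In each of these cases, $J$ consists of two cominuscule nodes.

**Type $A$.** Write $\alpha_{[a,b]}=\alpha_a+\dots+\alpha_b$. If $J$ contained nodes $j<s<l$, then $\beta=\alpha_{[j,s-1]}$ and $\gamma=\alpha_{[s+1,l]}$ would contradict Lemma 7.1. So $s$ is the least or the greatest element of $J$. By symmetry, assume it is the least.

Let $s'$ be the next node eliminated. Suppose $j\in J$ and $s<j<s'$. Take $\beta=\alpha_{[s+1,j]}$ and $\gamma=\alpha_{[j+1,s']}$. Then $\beta+\gamma$ is a weight of the floor of $s'$ and $\beta$ is not, contradicting Lemma 7.1. Hence $s'=\min J'$.

By (13), the argument can be repeated for $T'$. So the nodes of $J$ are eliminated in increasing order, or, in the symmetric case, in decreasing order.

### 7.3. Sufficiency

**One special node.** The space $T^s$ has $s$-degree at most 2, so $\overline{r_s(T^s)}$ has $s$-degree at most 1. By characters, $\hat T^s$ contains the whole part of $M$ of $s$-degree at most 1. Thus (H) holds.

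**Two cominuscule nodes.** Let $J=\{s,j\}$, where $s$ is either of the two nodes. The node $j$ remains cominuscule in its component of $I\setminus s$. So there is a tower $T=T^s\oplus T'$, and $T'$ satisfies (H) by the previous case.

Every root has $s$-degree and $j$-degree at most 1. So $\overline{r_s(T^s)}$ lies in the part of $M$ of $s$-degree 0 and $j$-degree at most 1. By characters, that part is $\hat T'$. By (13), $T$ satisfies (H).

**Type $A$, increasing order.** Here $s=\min J$. For $a\le b$ put
$$x_{a,b}=E_b\triangleright\cdots\triangleright E_{a+1}\triangleright E_a .$$
For $a<b$, the generators $E_i,K_i$ with $i\ge a+2$ commute with $E_a$. Hence
$$x_{a,b}=x_{a+1,b}E_a-q^{-1}E_ax_{a+1,b},\qquad r_a(x_{a,b})=(1-q^{-2})\,x_{a+1,b}.\tag{14}$$

We claim that $\overline{x_{a,b}}\in\hat T$ for all $a\le b$. If $a\in J$, then $x_{a,b}$ lies in the floor of $a$. If $a\in L$, then $\overline{x_{a,a}}=0$, and for $a<b$ formula (14) gives
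$$\overline{x_{a,b}}=-q^{-1}E_a\overline{x_{a+1,b}}.$$
The claim follows by descending induction on $a$, since $\hat T\subset M$ is $U_L$-stable.

By (2), (14) and the claim, $F_s\overline{x_{s,b}}\in\hat T$ for all $b\ge s$. The floor $T^s$ is spanned by the vectors obtained from the $\overline{x_{s,b}}$ by applying generators $E_i$ with $i<s$. These generators commute with $F_s$ and preserve $\hat T$. Hence $F_sT^s\subset\hat T$, which by (2) means $\overline{r_s(T^s)}\subset\hat T$.

By (13) and induction on $|J|$, the tower satisfies (H). The decreasing order is symmetric.

Thus, in the cases listed in Theorem A, exactly one tower satisfies (H) when $|J|=1$, and exactly two do when $|J|\ge2$. In all other cases none does. This proves Theorem A. ∎
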